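\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\tg}{\tilde g}
\newcommand{\rev}{\mathrm{r}}

\begin{document}
\title{\bf A formalism for finite variations of spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the gauge-independent spinorial calculus of variations of B\"ackdahl and Valiente Kroon to finite changes of a Lorentzian metric. The known covariant identification of the spinors of two metrics uses the square root of $g^{-1}\tg$, which can fail to exist even when the metrics share a temporal function. We construct a smooth, pointwise, covariant identification for all pairs with a common temporal function, without using that function. It extends to all pairs outside one hypersurface, and provably no further. All smooth identifications give the same variations of every order. We obtain exact expressions for the change of the connection and the curvature spinors.
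\end{abstract}

\section{Introduction}

Many arguments in mathematical relativity combine spinors with a change of the metric. Examples are the variational treatment of the Einstein--Dirac equations \cite{BGM,MN}, linearised gravity on the Kerr spacetime \cite{AAB}, and the comparison of Dirac fields on different backgrounds \cite{DGM}. For infinitesimal changes, B\"ackdahl and Valiente Kroon \cite{BVK} introduced a \emph{modified variation operator} $\vartheta$ that is free of frame and dyad gauge terms, and computed its action on the connection and the curvature spinors.

A finite version of their calculus needs a map between the spinor bundles of two metrics $g$ and $\tg$ that is determined by the metrics alone. In Riemannian signature, Bourguignon and Gauduchon \cite{BG} obtained one from the square root of $g^{-1}\tg$. In Lorentzian signature the same root underlies the spinors of Ogievetsky and Polubarinov \cite{OP} and the symmetric tetrad gauge, but it is obstructed by negative eigenvalues \cite{Pit,DMZ}. Hassan and Kocic \cite{HK} showed that the principal root exists precisely when the metrics have both a common timelike vector and a common spacelike hyperplane. B\"ar, Gauduchon and Moroianu \cite{BGM} transport spinors along families of metrics. Their natural families are geodesics in the space of metrics, and these too require a real square root. Other treatments make a choice, such as a path of metrics \cite{DGM} or a frame adapted to the Kerr geometry \cite{ABBM}. We know of no covariant identification that goes beyond the square root.

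This restriction excludes ordinary situations. The Schwarzschild metric in Painlev\'e--Gullstrand coordinates shares a temporal function with the Minkowski metric on all of $r>0$, yet there is no real square root for $r<m/2$. One can align frames with the help of a foliation, but the outcome then depends on the foliation.

In this article we show that a common spacelike hyperplane, with compatible time orientations, is enough. For all such pairs we construct a \emph{finite variation operator} that involves no frame, dyad or foliation (Theorem~\ref{thm:existence}). The construction also joins the two metrics by a covariant family along which every common temporal function remains temporal (Theorem~\ref{thm:path}). Its domain is maximal, even for identifications that are merely continuous (Theorem~\ref{thm:maximal}). A real analytic identification cannot be continued past the domain of the square root, and all smooth ones have the same Taylor series, whose first term is $\vartheta$ (Theorem~\ref{thm:unique}). Theorems~\ref{thm:connection} and~\ref{thm:curvature} give the finite variations of the connection and the curvature. Their linearisations are Theorems~1 and~2 of \cite{BVK}.

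The calculations behind the last two theorems are a 2-spinor form of Cartan's structure equations. The main new ingredient is the covariant identification to which they are applied. Space spinors are treated briefly in Section~\ref{sec:space}.

\subsection*{Notation and conventions}
The signature is $(+,-,-,-)$ and the spinor conventions are those of \cite{PR}. Abstract indices $a,b,\dots$ stand for pairs $AA',BB',\dots$, and are moved with the background structures $g_{ab}$ and $\epsilon_{AB}$. A tilde marks objects of the second metric. A \emph{metric} is always Lorentzian and time oriented, except in Section~\ref{sec:space}. A function is \emph{temporal} if its differential is future timelike.

\section{Basic setup}

\subsection{Pairs of metrics}
Let $T$ be an oriented real 4-dimensional vector space. For a metric $g$ on $T$, let $\cC(g)$ and $\cC^*(g)$ be the open cones of future timelike vectors and covectors. Let $g^\rev$ be $g$ with the opposite time orientation. Two open sets of pairs will be important:
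\[
\cT\equiv\{(g,\tg):\cC^*(g)\cap\cC^*(\tg)\neq\emptyset\},\qquad
\cV\equiv\{(g,\tg):\cC(g)\cap\cC(\tg)\neq\emptyset\}.
\]
Metrics on a manifold with a common temporal function lie in $\cT$ at every point. For any set $\cD$ of pairs put $\cD^\rev\equiv\{(g,\tg):(g,\tg^\rev)\in\cD\}$.

Define $A\equiv g^{-1}\tg$ by $\tg(X,Y)=g(AX,Y)$. If $A$ has no negative eigenvalue, its principal square root $\sqrt A$ is real, self-adjoint and analytic in the pair, and $\tg=g(\sqrt A\,\cdot,\sqrt A\,\cdot)$. Let $\cP$ be the set of such pairs for which $\sqrt A$ maps $\cC(\tg)$ to $\cC(g)$. The pairs without negative eigenvalues are thus the disjoint union of the open sets $\cP$ and $\cP^\rev$.

\begin{definition}
A \emph{domain} is an open $GL^+(T)$-invariant set $\cD$ of pairs that contains the diagonal. A \emph{comparison} on $\cD$ is a continuous map $L:\cD\to GL^+(T)$ such that
\begin{gather}
\tg=g(L\,\cdot,L\,\cdot),\qquad L\,\cC(\tg)=\cC(g),\\
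L(f^*g,f^*\tg)=f^{-1}L(g,\tg)f\qquad\text{for all } f\in GL^+(T).\label{eq:covariance}
\end{gather}
\end{definition}

By \eqref{eq:covariance}, $L(g,g)$ is central in the restricted Lorentz group, so $L(g,g)=1$. The same condition allows a comparison to be applied in each tangent space of an oriented manifold, with a result that commutes with orientation preserving diffeomorphisms. The square root is a comparison on $\cP$.

\subsection{Spinors}
Let $\mathcal M$ be an oriented 4-manifold with a spin structure in the metric-independent sense of \cite{BG,BGM}. This is a double cover of the bundle of oriented frames which is principal for the double cover of $GL^+(4,\mathbb R)$. Its part over the future directed orthonormal frames of $g$ is an $SL(2,\mathbb C)$-bundle. That bundle defines the spinor bundle $S(g)$, the spin metric $\epsilon_{AB}$ and the soldering form $\sigma$.

A path in $GL^+(T_x\mathcal M)$ from $1$ to $L$ moves frames. By path lifting it also moves the points of the double cover, in a way that commutes with the structure group and depends only on the homotopy class of the path. A \emph{lift} of a comparison is a continuous and covariant choice of this class which is trivial on the diagonal. It gives an isomorphism
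\begin{equation}\label{eq:U}
U:S(\tg)\to S(g),\qquad U\tilde\epsilon=\epsilon,\qquad (U\otimes\bar U)\circ\tilde\sigma=\sigma\circ L .
\end{equation}
We let $U$ act on spinors of any valence through duals, conjugates and tensor products.

\subsection{A normal form}
Let $\cN$ be the set of pairs for which $A$ has an eigenvalue outside $(0,\infty)$. For such a pair, let $V$ be the sum of the real generalised eigenspaces of these eigenvalues, and $W$ that of the positive ones. The next lemma is implicit in the classification of pairs in \cite{HK}.

\begin{lemma}\label{lem:split}
The set $\cN$ is open. On it, $T=V\oplus W$ depends smoothly on the pair and is orthogonal for both metrics. For both, $V$ is a Lorentzian plane and $W$ is negative definite.
\end{lemma}
\begin{proof}
Write $V=V_c\oplus V_n$ for the non-real and the negative eigenvalues. As $A$ is self-adjoint, $V_c$, $V_n$ and $W$ are mutually orthogonal for both metrics. On $V_c$, consider the operator that acts as $\pm\mathrm i$ for eigenvalues in the upper and lower half-plane. It is real and self-adjoint with square $-1$, so it reverses the sign of both metrics. Hence both have split signature on $V_c$.

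Deforming $A$ linearly to $1$ on $W$ and to $-1$ on $V_n$ shows that $\tg$ has the signature of $g$ on $W$ and that of $-g$ on $V_n$. The total signatures agree, so $V_n$ is split as well. Thus $V\ne0$ has signature $(k,k)$ for both metrics, and $k=1$.

Eigenvalues never vanish, so those outside $(0,\infty)$ stay outside under small perturbations. There are always exactly two of them, and the spectral projection onto $V$ is therefore smooth.
\end{proof}

Choose future null covectors $\omega^\pm$ and $\theta^\pm$ on $V$ with $g(X,X)=2\omega^+(X)\omega^-(X)$ and $\tg(X,X)=2\theta^+(X)\theta^-(X)$, ordered so that
\[
\begin{pmatrix}\theta^+\\ \theta^-\end{pmatrix}=M\begin{pmatrix}\omega^+\\ \omega^-\end{pmatrix},\qquad
M=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad \Delta\equiv ad-bc>0 .
\]
In the coordinates $\omega^\pm$, the matrix $M$ is an isometry from $(V,\tg)$ to $(V,g)$ that preserves the time orientation. Its $g$-adjoint $M^\dagger$ is obtained by exchanging $a$ and $d$. Hence
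\begin{equation}\label{eq:eigen}
A|_V=M^\dagger M=\begin{pmatrix}ad+bc&2bd\\ 2ac&ad+bc\end{pmatrix},\quad\text{with eigenvalues }\big(\sqrt{ad}\pm\sqrt{bc}\,\big)^2 .
\end{equation}
They are positive if $bc\ge0$, so we must have $bc<0$. They are then non-real if $ad>0$, and negative if $ad\le0$. For $ad<0$ they are also distinct.

Exchanging the labels $\pm$ in both coframes sends $(a,b,c,d)$ to $(d,c,b,a)$. We fix the labels by requiring
\[
b<0<c .
\]
The remaining freedom is to boost either coframe, that is, to multiply $M$ on either side by $\beta_t\equiv\mathrm{diag}(t,1/t)$ with $t>0$. Therefore the signs of $a$ and $d$ are invariants of the pair, and so are $\Delta$ and
\[
\tau\equiv ad/\Delta<1 .
\]
Conversely, given $g$, $V$, $W$ and $\tg|_W$, every $M$ with $\Delta>0$ and $b<0<c$ defines a pair in $\cN$ with this splitting.

\begin{lemma}\label{lem:regions}
One has $\cT\cap\cN=\{d>0\}$, $\cV\cap\cN=\{a>0\}$ and $\cT\cap\cV=\cP$. Outside $\cN$ the sets $\cT$, $\cV$ and $\cP$ coincide. The boundaries of $\cT$ and $\cV$ are the smooth hypersurfaces $\{d=0\}$ and $\{a=0\}$ of $\cN$. The space of all pairs is the disjoint union of $\cT$, $\partial\cT$ and $\cV^\rev$.
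\end{lemma}
The identity $\cT\cap\cV=\cP$ is a time oriented form of the theorem of \cite{HK}.
\begin{proof}
On $\cN$, a common future timelike vector or covector remains one when its $W$-part is dropped. The covector $x\theta^++y\theta^-$, with $x,y>0$, lies in $\cC^*(g)$ exactly when $ax+cy>0$ and $bx+dy>0$. As $b<0<c$, this is solvable exactly when $d>0$. Similarly, the inequalities $ax+by>0$ and $cx+dy>0$ for a common vector are solvable exactly when $a>0$.

Next consider a pair in $\partial\cV$. The cones $\cC(g)$ and $\cC(\tg)$ are disjoint, and by compactness their closures share a vector $k\ne0$. Take a covector $n$ that is positive on $\cC(g)$ and negative on $\cC(\tg)$. Then $n(k)=0$, which forces $n=\alpha g(k,\cdot)=-\tilde\alpha\tg(k,\cdot)$ with $\alpha,\tilde\alpha>0$. So $A$ has a negative eigenvalue. The same argument for the inverse metrics applies to $\partial\cT$. Both boundaries thus lie in $\cN$, where they are as stated.

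A pair in $\cP$ is joined to the diagonal by the pairs $(g,g(A^s\cdot,\cdot))$, $0\le s\le1$. These have no negative eigenvalue, so they meet neither boundary. Hence $\cP\subset\cT\cap\cV$.

A covector in $\cC^*(g)\cap\cC^*(\tg)$ would be both positive and negative on a vector in $\cC(g)\cap\cC(\tg^\rev)$. Hence $\cT\cap\cV^\rev=\emptyset=\cV\cap\cT^\rev$, and $\cP^\rev$ meets neither $\cT$ nor $\cV$. Every pair outside $\cN$, and every pair with $a,d>0$, lies in $\cP\cup\cP^\rev$. This gives the claims about $\cP$.

Finally, time reversal of $\tg$ sends $(a,b,c,d)$ to $(-d,-c,-b,-a)$. So $\cV^\rev\cap\cN=\{d<0\}$, while $\cV^\rev\setminus\cN=\cP^\rev\setminus\cN$. The last claim follows.
\end{proof}

\section{Calculus of finite variations}

\subsection{Construction of a comparison}
On $V$, the square root corresponds to boosting $\theta^\pm$ until $a=d$. This becomes impossible when $a$ changes sign. On $\cT$, however, $d$ stays positive, and we can normalise $d$ alone.

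Fix once and for all a number $\tau_0\in(0,1)$ and a smooth function $\chi:\mathbb R\to[0,1-\tau_0^2)$ that is positive for $\tau<\tau_0$ and zero for $\tau\ge\tau_0$. Put
\[
\varphi(\tau)\equiv\big(\tau^2+\chi(\tau)\big)^{1/4}.
\]
This is smooth and positive, and equals $\sqrt\tau$ for $\tau\geq\tau_0$. For a pair in $\cT\cap\cN$ and given $\omega^\pm$, there is exactly one choice of $\theta^\pm$ with
\begin{equation}\label{eq:gauge}
d=\sqrt\Delta\,\varphi(\tau),\qquad\text{and then}\qquad a=\sqrt\Delta\,\tau/\varphi(\tau).
\end{equation}
With this choice define
\begin{equation}\label{eq:L}
L\equiv M\oplus\sqrt{A|_W}\quad\text{on }\cT\cap\cN,\qquad L\equiv\sqrt A\quad\text{on }\cT\setminus\cN .
\end{equation}
Boosting both coframes by the same $\beta_t$ preserves $a$ and $d$, and hence \eqref{eq:gauge}. It also preserves the map $L|_V$, which is characterised by $\omega^\pm\circ L=\theta^\pm$. So $L$ depends only on the pair, and \eqref{eq:covariance} holds. The coframes can locally be chosen smoothly, so $L$ is smooth on $\cT\cap\cN$.

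We next locate the spectrum of $M$. One has
\[
0<\frac{\operatorname{tr}M}{\sqrt\Delta}=\varphi+\frac\tau\varphi<2 .
\]
For $\tau\ge\tau_0$ the middle expression is $2\sqrt\tau$. For $\tau<\tau_0$ it is positive because $\varphi^2>|\tau|$. If $0\le\tau<\tau_0$, it is less than $2\varphi<2$. If $\tau<0$, it equals $\chi/\big(\varphi(\varphi^2+|\tau|)\big)\le\chi^{1/4}<1$. Thus the eigenvalues of $M$ are
\begin{equation}\label{eq:elliptic}
\sqrt\Delta\,e^{\pm\mathrm i\psi},\qquad 0<\psi<\pi/2 .
\end{equation}

For $\tau\ge\tau_0$ we have $a=d$. Then $M^2=A|_V$, and $L=\sqrt A$ by \eqref{eq:elliptic}. By \eqref{eq:eigen}, the set $\{\tau\le\tau_0\}\subset\cN$ consists of the pairs for which $A$ has an eigenvalue with $|\arg|\ge2\arccos\sqrt{\tau_0}$. This set is closed, and on its complement in $\cT$ we have $L=\sqrt A$. Hence $L$ is smooth on all of $\cT$.

The spectrum of $L$ lies in the open right half-plane. The powers $L^s\equiv\exp(s\log L)$ are therefore real, smooth and covariant, and the path $s\mapsto L^s$, $0\leq s\leq 1$, defines a smooth lift.

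Exchanging the two metrics replaces $(a,b,c,d)$ by $(a,-c,-b,d)/\Delta$. Rescaling $\tg$ by $\Omega^2$, $\Omega>0$, replaces $M$ by $\Omega M$. Both operations preserve \eqref{eq:gauge}.

Exchanging the roles of $a$ and $d$ in \eqref{eq:gauge} gives a comparison $L_\cV$ on $\cV$ with the same properties. On $\cV^\rev$ we then put $L(g,\tg)\equiv-L_\cV(g,\tg^\rev)$. Its lift is the path $e^{s\pi J}L_\cV^s$, where $J$ is a complex structure inducing the orientation of $T$. All such $J$ are conjugate under the connected group $GL^+(T)$, so the homotopy class does not depend on $J$.

We have proved the following.

\begin{theorem}\label{thm:existence}
Each of $\cT$ and $\cV$ carries a smooth comparison with a smooth lift. It satisfies
\[
L(\tg,g)=L(g,\tg)^{-1},\qquad L(g,\Omega^2\tg)=\Omega L(g,\tg),
\]
and it equals $\sqrt A$ when all eigenvalues of $A$ have $|\arg|<2\arccos\sqrt{\tau_0}$. The comparison on $\cT$ extends, with its lift, to the open dense set $\cT\cup\cV^\rev$ of all pairs outside the hypersurface $\partial\cT$.

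In particular, any two smooth metrics on $\mathcal M$ with a common temporal function have a smooth identification \eqref{eq:U} of their spinor bundles. It depends only on the pointwise values of the metrics and commutes with spin diffeomorphisms.
\end{theorem}

\subsection{Families joining two metrics}

\begin{theorem}\label{thm:path}
Let $L$ be the comparison constructed above on $\cT$ or on $\cV$. The metrics
\[
g_s\equiv g(L^s\cdot,L^s\cdot),\qquad \cC(g_s)\equiv L^{-s}\cC(g),\qquad 0\le s\le1,
\]
join $g$ to $\tg$, depend smoothly and covariantly on the pair, and satisfy
\[
\cC^*(g)\cap\cC^*(\tg)\subset\cC^*(g_s),\qquad \cC(g)\cap\cC(\tg)\subset\cC(g_s).
\]
Thus every common temporal function of $g$ and $\tg$ is temporal for all $g_s$.
\end{theorem}
\begin{proof}
Only the inclusions need proof. Let $n\in\cC^*(g)\cap\cC^*(\tg)$. We must show that $n\circ L^{-s}\in\cC^*(g)$.

Suppose first that the pair is in $\cN$. Let $\omega^2,\omega^3$ be an orthonormal coframe of $W$ diagonalising $L|_W$, with eigenvalues $\mu_2,\mu_3>0$. Then
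\[
n\circ L^{-s}=x(s)\omega^++y(s)\omega^-+\sum_{i=2,3}n_i\mu_i^{-s}\omega^i .
\]
By \eqref{eq:elliptic}, both $x$ and $y$ have the form $\Delta^{-s/2}\alpha\cos(s\psi-\psi_0)$. They are positive at $s=0$ and $s=1$, and their zeros are simple and $\pi/\psi>1$ apart. So they are positive and log-concave on $[0,1]$. The function
\[
s\mapsto\sum_i \frac{n_i^2\mu_i^{-2s}}{2x(s)y(s)}
\]
is therefore convex. It is less than $1$ at both ends, and hence throughout. This is the required inequality.

Suppose next that $A$ is diagonalisable with positive eigenvalues. Then $L=\sqrt A$ is diagonal in an orthonormal frame, with entries $\mu_0,\dots,\mu_3>0$. The same argument applies to the convex function $\sum_{i=1}^3(n_i/n_0)^2(\mu_0/\mu_i)^{2s}$.

These two cases include all pairs with simple spectrum, which are dense. By continuity, for any pair the set $\cC^*(g)\cap\cC^*(\tg)$ lies in the closure of $\cC^*(g_s)$. Being open, it lies in $\cC^*(g_s)$. For vectors, repeat the proof with $L^sX$ in place of $n\circ L^{-s}$.
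\end{proof}

\begin{remark}
Where $L=\sqrt A$, the family $g_s=g(A^s\cdot,\cdot)$ is the geodesic of \cite{BGM}, and $g_{1/2}$ is the geometric mean of \cite{Koc}. If $ad<0$, then $A$ has a simple negative eigenvalue and hence no real square root. No geodesic joins such metrics, but Theorem~\ref{thm:path} still applies.
\end{remark}

\subsection{Maximality of the domain}

\begin{theorem}\label{thm:maximal}
Every comparison on $\cT$ is unbounded near each point of $\partial\cT$, and likewise for $\cV$. Consequently, $\cT$ and $\cV$ are maximal among the connected domains that carry a comparison, and $\cT\cup\cV^\rev$ is maximal among all domains that do. There is no comparison on $\cT\cup\cV$, so there is no largest such domain.
\end{theorem}
\begin{proof}
Let $L'$ be a comparison on $\cT$, and take a point of $\partial\cT$ with entries $(a_0,b,c,0)$. Keep $g$, $V$, $W$, $\tg|_W$, $\omega^\pm$, $b$ and $c$ fixed. For $d>0$ and $ad>bc$, let $p(a,d)\in\cT$ be the pair with matrix $M(a,d)$ of entries $(a,b,c,d)$.

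The rotation $1_V\oplus(-1_W)$ fixes $p(a,d)$. It also fixes each pair $(g,g_s)$ of the family that joins $p(a,d)$ to the diagonal, and this family stays in $\cT$ by Theorem~\ref{thm:path}. By \eqref{eq:covariance}, $L'$ commutes with the rotation along the family, and so preserves $V$. By continuity, $\det L'|_V>0$. The map $L'|_V\,M^{-1}$ is thus an isometry of $(V,g)$ preserving orientation and time orientation. This means that
\[
L'(p(a,d))|_V=\beta_{u(a,d)}M(a,d)
\]
for a continuous function $u>0$.

Now apply the boost $f=\beta_t\oplus1_W$, which fixes $g$. The metric $f^*\tg$ has the matrix $M\beta_t$, and after a boost of its coframe this becomes
\[
\beta_tM(a,d)\beta_t=M(t^2a,t^{-2}d).
\]
So $f^*p(a,d)=p(t^2a,t^{-2}d)$, and \eqref{eq:covariance} reads
\[
u(t^2a,t^{-2}d)=t^{-2}u(a,d).
\]
Taking $t^2=d$ gives $u(a,d)=d\,u(ad,1)$. The function $u$ is continuous at $(0,1)$, because $p(0,1)\in\cT$. Hence $u(a_0,d)\to0$ as $d\downarrow0$, and the entry $c/u$ of $L'|_V$ diverges.

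On $\cV$, the choice $t^2=1/a$ gives $u(a,d)=u(1,ad)/a$, and the entry $ub$ diverges as $a\downarrow0$.

The sets $\cT$ and $\cV$ are connected by Theorem~\ref{thm:path}, and a strictly larger connected domain contains one of their boundary points. The complement of $\cT\cup\cV^\rev$ is $\partial\cT$. Finally, $\cV$ contains the points of $\partial\cT$ with $a>0$.
\end{proof}

\begin{remark}
Allowing derivatives of the metrics does not help. A continuous covariant rule depending on finitely many derivatives restricts to a comparison on constant metrics on $\mathbb R^4$.

The domain of Theorem~\ref{thm:path} is maximal too. Take any covariant choice of joining families, with $g_s$ and $\dot g_s$ continuous in $s$ and in the pair. Solve the transport equation $\dot\ell=-\frac12g_s^{-1}\dot g_s\,\ell$, $\ell(0)=1$, of \cite{BG,BGM}. Then $g_s(\ell\,\cdot,\ell\,\cdot)$ is constant, so $\ell(1)^{-1}$ is a comparison.
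\end{remark}

\subsection{Variations of spinor fields}

\begin{definition}
Fix a smooth comparison with a lift. For spinor fields $\phi$ of $g$ and $\tilde\phi$ of $\tg$, of the same valence, put
\[
\check\phi\equiv U\tilde\phi,\qquad \Theta\phi\equiv\check\phi-\phi .
\]
We call $\Theta$ the \emph{finite variation operator}. For smooth families $g[\lambda]$ and $\phi[\lambda]$ with $g[0]=g$, the \emph{$k$-th modified variation} is
\[
\vartheta^{(k)}\phi\equiv\frac{\mathrm d^k}{\mathrm d\lambda^k}\Big|_{\lambda=0}U[\lambda]\phi[\lambda].
\]
\end{definition}

No frame or dyad enters these definitions. By \eqref{eq:U}, $\Theta\epsilon_{AB}=0$, and $\Theta$ commutes with contractions and complex conjugation. Far from the diagonal $\Theta$ depends on the comparison, for instance through $\chi$. The perturbation theory does not.

\begin{theorem}\label{thm:unique}
\begin{enumerate}
\item[(i)] Every smooth comparison has, at the diagonal, the Taylor series
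\[
L\sim\sum_{k\ge0}\binom{1/2}{k}H^k,\qquad H\equiv g^{-1}(\tg-g).
\]
The operators $\vartheta^{(k)}$ are therefore independent of the comparison.
\item[(ii)] The operator $\vartheta^{(1)}$ is the modified variation $\vartheta$ of \cite{BVK}.
\item[(iii)] If a connected domain $\cD$ carries a real analytic comparison $L$, then $\cD\subset\cP$ and $L=\sqrt A$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Near the diagonal, the spectra of $A$ and $L$ lie in the right half-plane. Suppose in addition that $A$ has four distinct real eigenvalues, and take an orthonormal eigenframe. The rotations by $\pi$ about its three spatial axes fix the pair, so they commute with $L$. Their joint eigenspaces are the four axes. Hence $L$ is diagonal, and $L=\sqrt A$. For fixed $g$, these $\tg$ form an open set with $g$ in its closure. So all derivatives of $L-\sqrt A$ vanish at $\tg=g$.

Along a family, two smooth comparisons therefore differ by a Lorentz transformation $1+O(\lambda^\infty)$. The maps $U$ differ by its spin lift, which is also $1+O(\lambda^\infty)$.

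(ii) In \cite{BVK} the spinors live in a fixed bundle, with $\epsilon$ and $\sigma$ depending on $\lambda$, and $\delta$ is the derivative at $\lambda=0$. The operator $\vartheta$ is $\delta$ plus an endomorphism of the spin space, extended by conjugation and the Leibniz rule. By Section~3.5 of \cite{BVK} it satisfies
\[
\vartheta\epsilon_{AB}=0,\qquad
\vartheta\zeta^{AA'}=\sigma_a{}^{AA'}\big(\delta\zeta^a+\tfrac12\delta g^a{}_b\zeta^b\big).
\]
The operator $\vartheta^{(1)}=\delta+\delta U$ has the same form. It satisfies the same two identities, by \eqref{eq:U} and $\delta L=\frac12g^{-1}\delta g$. The difference is thus an element of $\mathfrak{sl}(2,\mathbb C)$ acting trivially on vectors, so it vanishes.

(iii) By the proof of (i), $L=\sqrt A$ on a non-empty open set. Hence $L^2=A$ on $\cD$. A pair with a negative eigenvalue has $ad\le0$ and is a limit of pairs with $ad<0$, for which $A$ has no real square root. As $\cD$ is open, it lies in $\cP\cup\cP^\rev$. As it is connected, it lies in $\cP$, and $L=\sqrt A$ by analytic continuation.
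\end{proof}

\subsection{An example}
Let $g$ be the Minkowski metric in polar coordinates, and let
\[
\tg=\mathrm dt^2-(\mathrm dr+v\,\mathrm dt)^2-r^2(\mathrm d\theta^2+\sin^2\theta\,\mathrm d\phi^2),\qquad v=\sqrt{2m/r},
\]
be the Schwarzschild metric. With $\sqrt2\,\omega^\pm=\mathrm dt\mp\mathrm dr$ and $\sqrt2\,\theta^\pm=\mathrm dt\mp(\mathrm dr+v\,\mathrm dt)$ one finds
\[
(a,b,c,d)=\big(1-\tfrac v2,\,-\tfrac v2,\,\tfrac v2,\,1+\tfrac v2\big),\qquad\Delta=1,\qquad\tau=1-\frac m{2r}.
\]
The principal root exists only for $r>m/2$, and there is no real root for $r<m/2$. The comparison \eqref{eq:L} is the identity on the spheres, and
\[
L|_V=\begin{pmatrix}\tau/\varphi&-\frac v2(1+\frac v2)/\varphi\\[3pt] \frac v2\varphi/(1+\frac v2)&\varphi\end{pmatrix}.
\]
This is smooth for all $r>0$.

\section{Finite variation of the covariant derivative}\label{sec:connection}

Let $g$ and $\tg$ be smooth metrics on $\mathcal M$ whose values lie in the domain of a smooth comparison with a lift. Put $\ell\equiv L^{-1}$, with $(\ell X)^b=X^a\ell_a{}^b$ and likewise for $L$. We do not assume that $\ell_{ab}$ is symmetric. Define
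\[
D_a\equiv\ell_a{}^b\nabla_b,\qquad C_{abc}\equiv2\big(D_{[a}\ell_{b]}{}^d\big)L_{dc}.
\]
Since $\nabla_d=L_d{}^cD_c$, one has
\begin{equation}\label{eq:DD}
[D_a,D_b]=C_{ab}{}^cD_c+\ell_a{}^e\ell_b{}^f[\nabla_e,\nabla_f].
\end{equation}

Let $\check\nabla\equiv U\tilde\nabla U^{-1}$, where $U$ also acts on the derivative index. On that index it acts as $\xi_a\mapsto\ell_a{}^b\xi_b$, so $\check\nabla_af=D_af$ for scalars. Both $\check\nabla$ and $D$ annihilate $\epsilon_{AB}$. Hence there is a spinor $\Q_{aBC}=\Q_{a(BC)}$ with
\begin{equation}\label{eq:Q}
\check\nabla_a\kappa_B=D_a\kappa_B+\Q_{aBC}\kappa^C .
\end{equation}
On covectors this gives
\begin{equation}\label{eq:K}
\check\nabla_a\xi_b=D_a\xi_b+K_{abc}\xi^c,\qquad
K_{abc}=-\Q_{aBC}\bar\epsilon_{B'C'}-\bar\Q_{aB'C'}\epsilon_{BC}.
\end{equation}
As $\tilde\nabla$ is torsion free, \eqref{eq:DD} yields
\[
0=2\check\nabla_{[a}\check\nabla_{b]}f=\big(C_{ab}{}^c+2K_{[ab]}{}^c\big)D_cf
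\]
for all $f$. Thus $2K_{[ab]c}=-C_{abc}$. Together with $K_{a(bc)}=0$, this determines $K$, and a contraction of \eqref{eq:K} then determines $\Q$:
\begin{equation}\label{eq:KQ}
K_{abc}=-\tfrac12\big(C_{abc}-C_{bca}+C_{cab}\big),\qquad \Q_{aBC}=\tfrac12K_{aB}{}^{B'}{}_{CB'} .
\end{equation}

\begin{theorem}\label{thm:connection}
With $\Q$ given by \eqref{eq:KQ}, the finite variation of a covariant derivative is
\[
\Theta(\nabla_{AA'}\kappa_B)=D_{AA'}\Theta\kappa_B+\Q_{AA'BC}\big(\kappa^C+\Theta\kappa^C\big)+(D_{AA'}-\nabla_{AA'})\kappa_B .
\]
The formula for primed spinors is its complex conjugate.
\end{theorem}
\begin{proof}
The left side is $\check\nabla_{AA'}(\kappa_B+\Theta\kappa_B)-\nabla_{AA'}\kappa_B$. Apply \eqref{eq:Q}.
\end{proof}

\begin{remark}\label{rem:series}
By Theorem~\ref{thm:unique}, the variations of all orders follow from the series
\[
C_{abc}\sim2\sum_{i,j,k\geq0}\binom{-1/2}{i}\binom{-1/2}{j}\binom{1/2}{k}(H^i)_{[a}{}^e\big(\nabla_{|e|}(H^j)_{b]}{}^d\big)(H^k)_{dc}.
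\]
Up to cubic terms it equals
\[
-\nabla_{[a}H_{b]c}+\tfrac34\nabla_{[a}(H^2)_{b]c}+\tfrac12H_{[a}{}^e\nabla_{|e|}H_{b]c}-\tfrac12\big(\nabla_{[a}H_{b]}{}^d\big)H_{dc}.
\]
The linear term gives $\delta K_{abc}=-\nabla_{[b}\delta g_{c]a}$ and $\delta\Q_{AA'BC}=-\frac12\nabla_{(B}{}^{B'}\delta g_{C)AB'A'}$. The latter is the connection spinor of \cite{BVK}. As $\delta\ell_{ab}=-\frac12\delta g_{ab}$, Theorem~\ref{thm:connection} linearises to their Theorem~1.
\end{remark}

\section{Finite variation of curvature}\label{sec:curvature}

Define $R_{abCD}$ by $[\nabla_a,\nabla_b]\kappa_C=R_{abCD}\kappa^D$. The Ricci identities of \cite{PR} state that
\begin{equation}\label{eq:ricci}
\begin{aligned}
R_{abCD}&=\bar\epsilon_{A'B'}X_{ABCD}+\epsilon_{AB}\Phi_{CDA'B'},\\
X_{ABCD}&=\Psi_{ABCD}+\Lambda(\epsilon_{AC}\epsilon_{BD}+\epsilon_{AD}\epsilon_{BC}).
\end{aligned}
\end{equation}
Because $U$ preserves the spin metric, the same relations connect $\check\nabla$ with $\check R$, $\check\Psi$, $\check\Phi$ and $\check\Lambda$. From \eqref{eq:Q} and \eqref{eq:K},
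\begin{align*}
\check\nabla_a\check\nabla_b\kappa_C={}&D_aD_b\kappa_C+K_{ab}{}^eD_e\kappa_C+2\Q_{(a|CD|}D_{b)}\kappa^D+Y_{abCD}\kappa^D,\\
Y_{abCD}\equiv{}&D_a\Q_{bCD}+K_{ab}{}^e\Q_{eCD}+\Q_{aCE}\Q_b{}^E{}_D .
\end{align*}
Antisymmetrise in $ab$ and use \eqref{eq:DD}. The first derivatives of $\kappa$ cancel because $2K_{[ab]c}=-C_{abc}$. What remains is
\begin{equation}\label{eq:R}
\check R_{abCD}=\ell_a{}^e\ell_b{}^fR_{efCD}+2Y_{[ab]CD}.
\end{equation}

We now split \eqref{eq:R} into its two chiral parts. By \eqref{eq:K},
\begin{align*}
Y_{AA'BB'CD}={}&D_{AA'}\Q_{BB'CD}+\Q_{AA'BE}\Q^E{}_{B'CD}\\
&+\bar\Q_{A'AB'E'}\Q_B{}^{E'}{}_{CD}+\Q_{AA'CE}\Q_{BB'}{}^E{}_D ,
\end{align*}
and, as for any 2-form,
\[
2Y_{[ab]CD}=\bar\epsilon_{A'B'}Y_{(A|E'|B)}{}^{E'}{}_{CD}+\epsilon_{AB}Y_{E(A'}{}^E{}_{B')CD}.
\]
The action of $\ell$ on 2-forms is described by
\begin{align*}
P_{AB}{}^{EF}&\equiv\tfrac12\bar\epsilon^{A'B'}\bar\epsilon_{E'F'}\,\ell_{AA'}{}^{(E|E'|}\ell_{BB'}{}^{F)F'},\\
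N_{AB}{}^{E'F'}&\equiv\tfrac12\bar\epsilon^{A'B'}\epsilon_{EF}\,\ell_{AA'}{}^{E(E'}\ell_{BB'}{}^{|F|F')}.
\end{align*}
Indeed, for symmetric $\phi_{EF}$,
\[
\ell_a{}^e\ell_b{}^f\,\bar\epsilon_{E'F'}\phi_{EF}=\bar\epsilon_{A'B'}P_{AB}{}^{EF}\phi_{EF}+\epsilon_{AB}\bar N_{A'B'}{}^{EF}\phi_{EF},
\]
and the conjugate identity holds for the other chirality. Comparing \eqref{eq:R} with \eqref{eq:ricci} gives $\check X_{ABCD}$ and $\check\Phi_{CDA'B'}$. Using $\check\Psi_{ABCD}=\check X_{(ABCD)}$ and $6\check\Lambda=\check X_{AB}{}^{AB}$, we arrive at the following.

\begin{theorem}\label{thm:curvature}
The finite variations of the curvature spinors are determined by
\begin{align*}
\Psi_{ABCD}+\Theta\Psi_{ABCD}={}&P_{(AB}{}^{EF}X_{CD)EF}+N_{(AB}{}^{E'F'}\Phi_{CD)E'F'}+Y_{(A|E'|B}{}^{E'}{}_{CD)},\\
\Phi_{CDA'B'}+\Theta\Phi_{CDA'B'}={}&\bar N_{A'B'}{}^{EF}X_{EFCD}+\bar P_{A'B'}{}^{E'F'}\Phi_{CDE'F'}+Y_{E(A'}{}^E{}_{B')CD},\\
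6(\Lambda+\Theta\Lambda)={}&P_{AB}{}^{EF}X_{EF}{}^{AB}+N_{AB}{}^{E'F'}\Phi^{AB}{}_{E'F'}+Y_{(A|E'|B)}{}^{E'AB}.
\end{align*}
With the comparison of Theorem~\ref{thm:existence}, they hold globally for any two metrics with a common temporal function.
\end{theorem}

\begin{remark}
Where $L=\sqrt A$, and hence to all orders of perturbation theory, we may write $\ell_{ab}=z\,\epsilon_{AB}\bar\epsilon_{A'B'}+Z_{ABA'B'}$ with $Z$ symmetric in both pairs. Then
\begin{align*}
P_{AB}{}^{EF}&=z^2\delta_A{}^{(E}\delta_B{}^{F)}+\tfrac12Z_A{}^{(E}{}_{A'E'}Z_B{}^{F)A'E'},\\
N_{AB}{}^{E'F'}&=-zZ_{AB}{}^{E'F'}+\tfrac12Z_{AFA'}{}^{(E'}Z_B{}^{|FA'|F')}.
\end{align*}
Together with Remark~\ref{rem:series}, this gives every $\vartheta^{(k)}$ of the curvature. At first order, let $G$ and $G_{ABA'B'}$ be the trace and the trace-free part of $\delta g_{ab}$. Then $\delta z=-\frac18G$, $\delta Z_{ABA'B'}=-\frac12G_{ABA'B'}$ and $\delta Y_{abCD}=\nabla_a\delta\Q_{bCD}$. Substitution gives the three formulae of Theorem~2 of \cite{BVK}.
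\end{remark}

\begin{remark}
Conformal rescalings test the nonlinear terms. For $\tg=\Omega^2g$ one has $\Q_{AA'BC}=\Omega^{-2}\epsilon_{A(B}\nabla_{C)A'}\Omega$. Put $w\equiv\Omega^{-4}\nabla_a\Omega\nabla^a\Omega$. The four terms of $Y$ contribute $\frac32\Omega^{-3}\Box\Omega-3w$, $-\frac34w$, $\frac94w$ and $\frac32w$ to $6\check\Lambda$. Thus $\check\Lambda=\Omega^{-2}\Lambda+\frac14\Omega^{-3}\Box\Omega$, which is the familiar transformation law.
\end{remark}

\section{Finite variations of space spinors}\label{sec:space}

Let $h$ and $\tilde h$ be negative definite metrics on a spin 3-manifold. Now $A=h^{-1}\tilde h$ is always diagonalisable with positive eigenvalues. By the rotation argument of Theorem~\ref{thm:unique}, a comparison defined on all pairs is diagonal in an eigenframe of $A$. Continuity along $h(A^s\cdot,\cdot)$ then gives $L=\sqrt A$. So the identification of \cite{BG} is the only one. The map $U$ preserves the Hermitian structure, since the structure group is $SU(2)$.

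Let $\nabla$ be the connection of $h$, and let a tensor index stand for a symmetric pair of spinor indices. The derivations of \eqref{eq:Q}, of the first formula in \eqref{eq:KQ} and of \eqref{eq:R} are unchanged. The relation between $K$ and $\Q$ becomes
\[
K_{aCDEF}=-\tfrac12\big(\Q_{aCE}\epsilon_{DF}+\Q_{aCF}\epsilon_{DE}+\Q_{aDE}\epsilon_{CF}+\Q_{aDF}\epsilon_{CE}\big),
\]
and its trace gives $\Q$. As in \cite{BVK}, the trace-free Ricci spinor and the scalar curvature are normalised by
\[
\mathcal R_{ABCD}\kappa^D=2\nabla_{(A}{}^F\nabla_{B|F|}\kappa_{C)},\qquad \mathcal R\kappa_A=8\nabla_{(A}{}^F\nabla_{B)F}\kappa^B .
\]
Since $2\check\nabla_{(A}{}^F\check\nabla_{B)F}\kappa_C=\check R_A{}^F{}_{BFCD}\kappa^D$, we obtain the following.

\begin{theorem}
For any two negative definite metrics on a spin 3-manifold,
\begin{gather*}
\check\nabla_{AB}\kappa_C=D_{AB}\kappa_C+\Q_{ABCD}\kappa^D,\qquad \Q_{aCD}=\tfrac12K_{aC}{}^F{}_{DF},\\
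\mathcal R_{ABCD}+\Theta\mathcal R_{ABCD}=\check R_{(A}{}^F{}_{B|F|CD)},\qquad
\mathcal R+\Theta\mathcal R=-2\check R_A{}^F{}_{BF}{}^{AB},
\end{gather*}
where $K$ and $\check R$ are given by \eqref{eq:KQ} and \eqref{eq:R} with $\ell=(h^{-1}\tilde h)^{-1/2}$.
\end{theorem}

\begin{thebibliography}{99}
\bibitem{AAB} S. Aksteiner, L. Andersson and T. B\"ackdahl, New identities for linearized gravity on the Kerr spacetime, arXiv:1601.06084.
\bibitem{ABBM} L. Andersson, T. B\"ackdahl, P. Blue and S. Ma, Nonlinear radiation gauge for near Kerr spacetimes, arXiv:2108.03148.
\bibitem{BVK} T. B\"ackdahl and J. A. Valiente Kroon, A formalism for the calculus of variations with spinors, J. Math. Phys. 57 (2016) 022502, arXiv:1505.03770.
\bibitem{BGM} C. B\"ar, P. Gauduchon and A. Moroianu, Generalized cylinders in semi-Riemannian and spin geometry, Math. Z. 249 (2005) 545, arXiv:math/0303095.
\bibitem{BG} J.-P. Bourguignon and P. Gauduchon, Spineurs, op\'erateurs de Dirac et variations de m\'etriques, Commun. Math. Phys. 144 (1992) 581.
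\bibitem{DMZ} C. Deffayet, J. Mourad and G. Zahariade, A note on ``symmetric'' vielbeins in bimetric, massive, perturbative and non perturbative gravities, arXiv:1208.4493.
\bibitem{DGM} N. Drago, N. Ginoux and S. Murro, M{\o}ller operators and Hadamard states for Dirac fields with MIT boundary conditions, arXiv:2109.01375.
\bibitem{HK} S. F. Hassan and M. Kocic, On the local structure of spacetime in ghost-free bimetric theory and massive gravity, arXiv:1706.07806.
\bibitem{Koc} M. Kocic, Geometric mean of bimetric spacetimes, arXiv:1803.09752.
\bibitem{MN} O. M\"uller and N. Nowaczyk, A universal spinor bundle and the Einstein--Dirac--Maxwell equation as a variational theory, arXiv:1504.01034.
\bibitem{OP} V. I. Ogievetsky and I. V. Polubarinov, Spinors in gravitation theory, Sov. Phys. JETP 21 (1965) 1093.
\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol.~1, Cambridge University Press, 1984.
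\bibitem{Pit} J. B. Pitts, The nontriviality of trivial general covariance, arXiv:1111.4586.
\end{thebibliography}

\end{document}
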